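\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The shapes of small steady water waves\\ with multiple critical layers}
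\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which periodic functions occur as leading-order profiles of small-amplitude steady gravity waves with an affine vorticity function. No symmetry is assumed, and neither the number of Fourier modes nor the background flow is fixed. The answer is a cubic condition on the increments of the profile. In particular, finitely many wave numbers can be combined with arbitrary amplitudes and phases exactly when they form a sum-free set. For every ratio of wave numbers other than $1:2$ we also find laminar flows from which bimodal waves bifurcate with any amplitudes and any relative phase.
\end{abstract}

\section{Introduction}

Small periodic gravity waves on a unidirectional current have one crest per period and are symmetric about it. A large existence theory for such waves has grown out of \cite{CS}. When the current may reverse its direction, waves with critical layers appear \cite{W09}, and several Fourier modes can travel at the same speed. It is then natural to ask what a small steady wave can look like.

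Ehrnstr\"om, Escher and Wahl\'en \cite{EEW} showed that an affine vorticity function already gives two-dimensional kernels, and obtained waves of the form $t_1\cos(k_1x)+t_2\cos(k_2x)+O(|t|^2)$. Trimodal waves followed in \cite{EW}, and kernels of arbitrarily large dimension in \cite{AV}. Kozlov and Lokharu \cite{KL1} obtained any number of modes by adding nonlinear terms to the vorticity function and using them as parameters. All these waves are even.

Less is known without symmetry. Non-symmetric linear waves were noted in \cite{EHR}. The spatial dynamics of \cite{KL2} gives small non-symmetric waves with critical layers, but does not show that they are periodic. Asymmetric periodic waves were found for the capillary-gravity Whitham equation in \cite{MS}, and a general bimodal framework was developed in \cite{Seth}. Recently Wang, Yan and Zhou \cite{WYZ} constructed asymmetric periodic water waves carrying three concentrated vortices. We know of no earlier construction of asymmetric periodic solutions to the problem of \cite{EEW}.

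In this paper we keep the vorticity function affine and drop the symmetry. Our main result, Theorem~\ref{thm:main}, lists all possible leading-order profiles. Put $\delta_hp=p(\cdot+h)-p$. A smooth $2\pi$-periodic function $p$ is the limiting shape of small waves if and only if
\begin{equation}\label{eq:balance}
\int_0^{2\pi}\bigl((\delta_hp)^3-3\tau\,\delta_hp\,(\delta_hp')^2\bigr)\,dx=0\qquad\text{for all }h\in\R,
\end{equation}
for some $\tau\ge0$ such that $\tau k^2\le1$ for every wave number $k$ present in $p$. Unless $p$ is a trigonometric polynomial, this forces $\tau=0$, and the condition says that the increments of $p$ have zero third moment. Even functions always satisfy \eqref{eq:balance}, so the condition is invisible in the symmetric theory. It admits $\cos x+\sin3x$, and it excludes $\cos x+\sin2x$.

In Theorem~\ref{thm:main} the background flow may vary with the amplitude. Our second result, Theorem~\ref{thm:bimodal}, concerns bifurcation from one fixed laminar flow. For every coprime pair $(k_1,k_2)\ne(1,2)$ we find flows at which the two-parameter sheet of \cite[Theorem~4.8]{EEW} extends to waves whose Fourier coefficients at $k_1$ and $k_2$ are arbitrary small \emph{complex} numbers. The pair $(1,2)$ is a true exception.

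The necessity of \eqref{eq:balance} comes from an integral identity of the type introduced in \cite{AFM}; see \cite{AF} for constant vorticity. For sufficiency we add small auxiliary modes to $p$ so as to obtain a nondegenerate critical torus of a cubic model, which we realise in deep water by means of Kronecker's theorem. Variational structure of the kind used here is well known \cite{CSS,BBMM}. The idea of breaking symmetry at a zero of a resonance coefficient is taken from \cite{MS,Seth}. What has to be shown for Theorem~\ref{thm:bimodal} is that this coefficient changes sign for every pair other than $(1,2)$.

Both constructions need large depth, and for $\tau>0$ our waves have a multiple of $2\pi$ as period. By ``small'' we mean small also in comparison with the vertical scale of the current. Beyond that regime we prove only a necessary condition, which is however enough to preserve the sum-free criterion.

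Section~\ref{sec:prelim} formulates the problem, and Section~\ref{sec:setting} reduces it to finite dimensions, uniformly in the depth. The two theorems are stated and proved in Section~\ref{sec:bif}. Section~\ref{sec:appl} gives consequences and an example.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Stream-function formulation}
The fluid occupies $\Omega=\{-d<y<\eta(x)\}$ and has velocity $(\psi_y,-\psi_x)$ in the moving frame. After adding a constant to $\psi$, the problem with an affine vorticity function reads
\begin{equation}\label{eq:problem}
\begin{aligned}
\Delta\psi&=-\theta^2\psi&&\text{in }\Omega,\\
\psi&=m_0&&\text{on }y=-d,\\
\psi&=m_1&&\text{on }y=\eta(x),\\
\tfrac12|\nabla\psi|^2+g\eta&=Q&&\text{on }y=\eta(x).
\end{aligned}
\end{equation}
Here $\theta>0$, which is the standing assumption $\alpha=-\theta^2<0$ of \cite{EEW}. A \emph{wave} is a solution with $g>0$, $\eta\in C^2(\R)$ and $\psi\in C^2(\overline\Omega)$, periodic in $x$ with any period, such that $\eta$ is nonconstant and has mean zero. Multiplying $\psi$ by a constant multiplies $g$ and $Q$ by its square. We call a wave \emph{normalised} if $Q=\frac12$. Then $g$ is the gravitational acceleration divided by the mean square of the surface speed. Put
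\begin{equation}\label{eq:c}
\omega=-\theta^2m_1,\qquad a=g+\omega,\qquad c=\theta^2+a^2+ag+g^2 .
\end{equation}
Thus $\omega$ is the value of $\Delta\psi$ on the surface, and $c$ is comparable to $\theta^2+\omega^2+g^2$.

We write $\langle f\rangle$ for the mean value of $f$ over $\R$ and $\hat f(\xi)=\langle fe^{-i\xi x}\rangle$. Fourier multipliers are denoted by $\lambda(D)$. All $C^m$ norms are uniform on $\R$.

\subsubsection*{Laminar flows}
The flows with a flat surface and unit surface velocity are
\begin{equation}\label{eq:laminar}
\psi_0(y)=\frac{\sin(\theta y)}{\theta}-\frac{\omega}{\theta^2}\cos(\theta y).
\end{equation}
They reverse direction about $\theta d/\pi$ times. For given $d$ we parametrise them by $\Lambda=(\theta,a,g)$. Let
\[
\theta_\xi=(\theta^2-\xi^2)^{1/2},\qquad \ell(\xi)=\theta_\xi\cot(\theta_\xi d).
\]
The number $\theta_\xi$ is real or imaginary. It enters only through even functions, which we extend continuously to $\theta_\xi=0$. The wave number $\xi$ belongs to the kernel of the linearised problem if and only if $\ell(\xi)=a$; see \cite[Lemma~4.1]{EEW} or \eqref{eq:G1} below.

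\subsubsection*{Limit shapes}
Throughout, $p\ne0$ is a smooth real $2\pi$-periodic function of mean zero.

\begin{definition}\label{def:limit}
We call $p$ a \emph{limit shape} if there are normalised waves $(\eta_j,\psi_j)$ and numbers $t_j>0$ such that
\[
t_j(1+\theta_j+g_j)\to0\qquad\text{and}\qquad \eta_j/t_j\to p\quad\text{in }C^1 .
\]
The depths, the periods and the numbers $\omega_j$ are unrestricted. We call $p$ \emph{balanced} if \eqref{eq:balance} holds for some $\tau\ge0$ such that $\tau k^2\le1$ whenever $\hat p(k)\ne0$.
\end{definition}

The first limit says that the amplitude is small compared with the wavelength, the vertical scale $1/\theta$ of the current, and the stagnation height $1/(2g)$. It holds for every family that bifurcates from a laminar flow without surface stagnation.

Introduce the cubic form
\begin{equation}\label{eq:cubic}
\CC_\tau(p)=\bigl\langle\tfrac13p^3-\tau pp'^2\bigr\rangle
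=\frac13\sum_{\xi_1+\xi_2+\xi_3=0}\Bigl(1-\frac\tau2\bigl(\xi_1^2+\xi_2^2+\xi_3^2\bigr)\Bigr)\hat p(\xi_1)\hat p(\xi_2)\hat p(\xi_3)
\end{equation}
and its gradient $N_\tau(p)=p^2+\tau(p'^2+2pp'')$.

\begin{lemma}[Balance]\label{lem:balance}
Condition \eqref{eq:balance} is equivalent to
\begin{equation}\label{eq:flux}
\im\Bigl(\overline{\hat p(k)}\,\widehat{N_\tau(p)}(k)\Bigr)=0\qquad\text{for all }k\ge1 .
\end{equation}
If $\xi_1,\xi_2,\xi_3$ are nonzero, have sum zero and satisfy $\tau\xi_i^2\le1$, then their weight in \eqref{eq:cubic} is positive.
\end{lemma}

\begin{proof}
When $\sum\xi_i=0$ we have $\prod(e^{i\xi_ih}-1)=2i\sum\sin(\xi_ih)$. Hence
\[
\CC_\tau(\delta_hp)=4\sum_{k\ge1}\sin(kh)\im\Bigl(\overline{\hat p(k)}\,\widehat{N_\tau(p)}(k)\Bigr).
\]
For the second claim we may assume that $\xi_1\xi_2>0$. Then $\frac12\sum\xi_i^2=\xi_3^2-\xi_1\xi_2<\xi_3^2$.
\end{proof}

\begin{lemma}[Integral identity]\label{lem:green}
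Let $(\eta,\psi)$ be a $2\pi/\kappa$-periodic solution of the first three equations in \eqref{eq:problem}, and let $q$ be the outer normal derivative of $\psi$ on the surface. For $0\ne\xi\in\kappa\Z$ put
\begin{align*}
X_\xi&=q\sqrt{1+\eta'^2}\,\cos(\theta_\xi\eta)-\omega\,\frac{\sin(\theta_\xi\eta)}{\theta_\xi},\\
Y_\xi&=q\sqrt{1+\eta'^2}\,\frac{\sin(\theta_\xi\eta)}{\theta_\xi}-\omega\,\frac{1-\cos(\theta_\xi\eta)}{\theta_\xi^2}.
\end{align*}
Then
\begin{equation}\label{eq:green}
\frac{\sin(\theta_\xi d)}{\theta_\xi}\,\widehat{X_\xi}(\xi)+\cos(\theta_\xi d)\,\widehat{Y_\xi}(\xi)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v(y)=\sin(\theta_\xi(y+d))/\theta_\xi$. The operator $\Delta+\theta^2$ annihilates $e^{-i\xi x}v(y)$ and maps $\psi-m_1$ to $\omega$. Apply Green's formula to these two functions. The bed contributes nothing, since $v(-d)=0$, $\psi$ is constant there and $\xi\ne0$. We obtain
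\[
\Bigl\langle e^{-i\xi x}\Bigl(q\sqrt{1+\eta'^2}\,v(\eta)-\omega\int_0^\eta v\,dy\Bigr)\Bigr\rangle=0 .
\]
Now insert $v(y)=v(0)\cos(\theta_\xi y)+v'(0)\sin(\theta_\xi y)/\theta_\xi$.
\end{proof}

\section{Functional-analytic setting}\label{sec:setting}

Fix $\kappa>0$, an integer $m\ge2$ and $\beta\in(0,1)$. In this section all functions are $2\pi/\kappa$-periodic in $x$, and $\Gamma=\kappa\Z$.

\subsubsection*{Tuning the dispersion relation}
A \emph{target} consists of a positive number $\theta_*\notin\Gamma$ and an even function $\ell_*\colon\Gamma\to\R$. The values of $\ell_*$ are arbitrary for $|\xi|<\theta_*$, and $\ell_*(\xi)=(\xi^2-\theta_*^2)^{1/2}$ for $|\xi|>\theta_*$. We say that $(\theta,d)$ is \emph{$r$-close} to the target if $|\theta-\theta_*|<r$, $1/d<r$ and $|\ell(\xi)-\ell_*(\xi)|<r$ for all $\xi\in\Gamma$ with $|\xi|<\theta_*$.

\begin{lemma}[Tuning]\label{lem:tuning}
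For $\theta_*$ outside a countable set the following holds. Given a target $(\theta_*,\ell_*)$ and $r>0$, there is for every sufficiently large $d$ a number $\theta$ such that $(\theta,d)$ is $r$-close to the target.
\end{lemma}

\begin{proof}
On an interval between consecutive points of $\Gamma$, the analytic functions $\theta\mapsto\theta/\theta_\xi$ with $0\le\xi<\theta$ are linearly independent, since their continuations have different singularities. So outside a countable set their values $\nu_\xi$ at $\theta_*$ are rationally independent. By Kronecker's theorem and compactness, for each $\ve>0$ there is $L$ such that every segment $\{\sigma+s(\nu_\xi):0\le s\le L\}$ is $\ve$-dense modulo $\pi$. For $\theta=\theta_*+s/d$ with $0\le s\le L$ we have
\[
\theta_\xi d=(\theta_*^2-\xi^2)^{1/2}d+s\nu_\xi+O(L^2/d).
\]
For large $d$ these phases can therefore be brought within $2\ve$ of any given values modulo $\pi$.
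\end{proof}

\subsubsection*{The map $G$}
Given $\Lambda$ and a small $\eta$, let $\psi$ solve the first three equations in \eqref{eq:problem} with $m_0=\psi_0(-d)$ and $m_1=\psi_0(0)$. Define
\[
G(\eta)=\tfrac12\bigl(|\nabla\psi|^2-1\bigr)\big|_{y=\eta}+g\eta .
\]
Then $\eta$ gives a solution of \eqref{eq:problem} exactly when $G(\eta)$ is constant.

We shall use a standard fact. The operator $1+|D|$ is an isomorphism from $C^{m+\beta}$ to $C^{m-1+\beta}$. A square-summable symbol acts by convolution with an $L^2$ function, hence boundedly on each H\"older space. So if a symbol differs from a positive multiple of $|\xi|$ by a constant and a square-summable sequence, its multiplier is Fredholm of index zero between these spaces. It is invertible if the symbol has no zeros.

\begin{lemma}[Uniform analyticity]\label{lem:G}
Fix a target and $A>0$. There is $r>0$ with the following property. If $(\theta,d)$ is $r$-close to the target and $|a|+g\le A$, then $G$ is well defined on the ball of radius $r$ in $C^{m+\beta}$, with values in $C^{m-1+\beta}$. It is analytic in $(\eta,\Lambda)$, and its first three derivatives in $\eta$ are bounded independently of $\Lambda$ and $d$. Moreover, $G(0)=0$ and
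\begin{equation}\label{eq:G1}
G'(0)=a-\ell(D).
\end{equation}
On trigonometric polynomials the quadratic part of $G$ is
\begin{equation}\label{eq:G2}
G_2(\eta)=\tfrac12\bigl(\omega\eta-\ell(D)\eta\bigr)^2+\tfrac12\theta^2\eta^2+\tfrac12\eta'^2+\eta\eta''+\ell(D)\bigl(\eta\,\ell(D)\eta-\tfrac12\omega\eta^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\psi-\psi_0$ and choose a small $h_0>0$. Below $y=-h_0$, the Fourier coefficients of $\phi$ are multiples of $\sin(\theta_\xi(y+d))$. The problem is therefore equivalent to
\[
(\Delta+\theta^2)\phi=0\ \text{ in }-h_0<y<\eta,\qquad \phi|_{y=\eta}=m_1-\psi_0(\eta),\qquad (\phi_y-b(D)\phi)|_{y=-h_0}=0,
\]
where $b(\xi)=\theta_\xi\cot(\theta_\xi(d-h_0))$.

As $r\to0$, the phases $\theta_\xi d$ with $|\xi|<\theta_*$ tend modulo $\pi$ to numbers $\sigma_\xi\notin\pi\Z$. We take $h_0<\pi/\theta_*$ so small that, at $\theta=\theta_*$, the numbers $\sigma_\xi-\theta_\xi h_0$ also lie outside $\pi\Z$. Then $b(\xi)-|\xi|$ converges in the space of square-summable sequences, say to $b_*(\xi)-|\xi|$.

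Flatten the layer by $y=s+(1+s/h_0)\eta(x)$. This gives a linear equation for $\phi\in C^{m+\beta}(\R\times[-h_0,0])$ which depends analytically on $\eta$, $\theta$, $\omega$ and $b$, and contains $d$ only through $b$. At $(\eta,\theta,b)=(0,\theta_*,b_*)$ the Dirichlet problem in the layer is uniquely solvable, because $\theta_*h_0<\pi$. Invertibility thus reduces to that of the multiplier $\theta_\xi\cot(\theta_\xi h_0)+b_*(\xi)$. This symbol differs from $2|\xi|$ by a square-summable sequence. It is positive for $|\xi|>\theta_*$, and for $|\xi|<\theta_*$ it is a nonzero multiple of $\sin\sigma_\xi$. So the equation is uniquely solvable near the limit point, and the solution is analytic in all its arguments. This proves the first assertions.

Let $\phi_1$ and $\phi_2$ be the linear and quadratic parts of $\phi$. At $y=0$, the condition $\psi|_{y=\eta}=m_1$ gives
\[
\phi_1=-\eta,\qquad\phi_2=\eta\,\ell(D)\eta-\tfrac12\omega\eta^2 .
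\]
There we also have $\partial_y\phi_i=\ell(D)\phi_i$ and $\partial_y^2\phi_1=\theta^2\eta+\eta''$. Hence, up to cubic terms,
\[
\psi_y|_{y=\eta}=1+(\omega-\ell(D))\eta+\tfrac12\theta^2\eta^2+\eta\eta''+\ell(D)\phi_2|_{y=0}.
\]
Since $|\nabla\psi|^2=(1+\eta'^2)\psi_y^2$ on the surface, \eqref{eq:G1} and \eqref{eq:G2} follow.
\end{proof}

The map $G$ is a gradient. Indeed, put
\[
\JJ(\eta)=-\Bigl\langle\int_{-d}^{\eta}\Bigl(\tfrac12|\nabla\psi|^2-\tfrac12\theta^2(\psi^2-m_1^2)+\tfrac12-gy\Bigr)dy\Bigr\rangle .
\]
The variation of $\psi$ vanishes on the bed and equals $-\psi_y\dot\eta$ on the surface. An integration by parts gives $\JJ'(\eta)\dot\eta=\langle G(\eta)\dot\eta\rangle$.

\subsubsection*{Lyapunov--Schmidt reduction}
Let $\Sigma\subset\Gamma\setminus\{0\}$ be finite and symmetric. Let $E_\Sigma$ be the space of real trigonometric polynomials with frequencies in $\Sigma$, and let $\Pi$ be the orthogonal projection onto it.

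\begin{lemma}[Reduction]\label{lem:LS}
Suppose that $\ell_*(\xi)\ne a_*$ for $\xi\notin\Sigma\cup\{0\}$. Let $(\theta,d)$ be sufficiently close to the target, $a$ sufficiently close to $a_*$, and $g$ bounded. Then for small $v\in E_\Sigma$ there is a unique small $\tilde\eta(v)\in C^{m+\beta}$, with no frequencies in $\Sigma\cup\{0\}$, such that all frequencies of $G(v+\tilde\eta(v))$ lie in $\Sigma\cup\{0\}$. It is analytic in $(v,\Lambda)$, and $\tilde\eta(v)=O(|v|^2)$. The function $W(v)=\JJ(v+\tilde\eta(v))$ satisfies
\begin{equation}\label{eq:W}
\nabla W(v)=\Pi G(v+\tilde\eta(v))=(a-\ell(D))v+\Pi G_2(v)+O(|v|^3),
\end{equation}
and the derivative of the remainder is $O(|v|^2)$. The neighbourhoods and estimates are uniform in $\Lambda$ and $d$. Each critical point $v\ne0$ of $W$ gives a wave $\eta=v+\tilde\eta(v)$ with $Q=\frac12+O(|v|^2)$.
\end{lemma}

\begin{proof}
As $(\theta,d)$ approaches the target, $\ell(D)\to\ell_*(D)$ in operator norm. So $a-\ell(D)$ has a uniformly bounded inverse on functions without frequencies in $\Sigma\cup\{0\}$. Apply the implicit function theorem with the bounds of Lemma~\ref{lem:G}. The first equality in \eqref{eq:W} holds because $G(v+\tilde\eta(v))$ is orthogonal to all variations of $\tilde\eta$.
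\end{proof}

\section{Bifurcation}\label{sec:bif}

\begin{theorem}[Limit shapes]\label{thm:main}
The function $p$ is a limit shape if and only if it is balanced.

More precisely, let $p$ be balanced with parameter $\tau$, and let $m\ge2$ and $\ve>0$. Then there are $t_0,A>0$ with the following property. For every $t\in(0,t_0)$ and every sufficiently large depth $d$, depending on $t$, there is a normalised wave with $\theta+g\le A$ and
\[
\|\eta/t-p\|_{C^m}<\ve .
\]
The wave is $2\pi$-periodic if $\tau=0$, and has a multiple of $2\pi$ as period if $\tau>0$.
\end{theorem}

\subsubsection*{Necessity}
Take waves as in Definition~\ref{def:limit}, and suppress the index $j$. Passing to a subsequence, we may assume that $c\to c_\infty\in[0,\infty]$. Put $\epsilon=t(1+\theta+g)$ and $R=(1+c)^{1/2}$, so that $1+\theta+g+|\omega|=O(R)$. As $g\eta\to0$, we may choose the sign of $\psi$ so that $q=(1-2g\eta)^{1/2}$.

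Fix $k\ge1$ with $\hat p(k)\ne0$. Then $\hat\eta(k)\ne0$ for large $j$, so Lemma~\ref{lem:green} applies with $\xi=k$. Write
\[
u_1=\hat\eta(k),\qquad u_2=\widehat{\eta^2}(k),\qquad u_3=\widehat{\eta'^2}(k).
\]
Taylor expansion of $X=\widehat{X_k}(k)$ and $Y=\widehat{Y_k}(k)$ gives
\begin{equation}\label{eq:XY}
\begin{aligned}
X&=-au_1-\tfrac12(g^2+\theta^2-k^2)u_2+\tfrac12u_3+O(Rt\epsilon^2),\\
Y&=u_1-\tfrac12(a+g)u_2+O(Rt^2\epsilon).
\end{aligned}
\end{equation}
The two coefficients in \eqref{eq:green} are real and not both zero. Hence $\im(\overline YX)=0$, whatever the depth. By \eqref{eq:XY} and \eqref{eq:c},
\[
\im\Bigl(\overline{u_1}\bigl((c-k^2)u_2-u_3\bigr)\Bigr)=O(R^2t^3\epsilon).
\]
Divide by $R^2t^3$ and let $j\to\infty$. If $c_\infty=\infty$, we obtain \eqref{eq:flux} with $\tau=0$. If $c_\infty<\infty$, we obtain
\[
\im\Bigl(\overline{\hat p(k)}\,\bigl(c_\infty p^2+p'^2+2pp''\bigr)^{\wedge}(k)\Bigr)=0 .
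\]
In this case it remains to show that $c_\infty\ge k^2$, for then $p$ is balanced with $\tau=1/c_\infty$. If $\theta\ge k$, then $c\ge k^2$. If $\theta<k$, then $\ell(k)>(k^2-\theta^2)^{1/2}$, while $\ell(k)=-X/Y=a+o(1)$ by \eqref{eq:XY}. Hence $ag\ge-o(1)$ and $c\ge\theta^2+a^2-o(1)\ge k^2-o(1)$. This proves that every limit shape is balanced. \qed

\subsubsection*{The cubic model}
For a real even function $\lambda$ on a finite symmetric set $\Sigma$, consider
\[
V(P)=\tfrac12\langle P\,\lambda(D)P\rangle-\CC_\tau(P),\qquad P\in E_\Sigma .
\]
If all Fourier coefficients of $P$ are nonzero, the equations for their moduli can be solved by the choice of $\lambda$. So $P$ is critical for a suitable $\lambda$ exactly when $\CC_\tau$ is stationary with respect to their arguments, which is condition \eqref{eq:flux}. Such a critical point may be very degenerate, and then it need not survive a perturbation. The next result repairs this. A manifold of critical points is called \emph{nondegenerate} if at each of its points the kernel of the Hessian is its tangent space.

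\begin{proposition}[Nondegenerate approximation]\label{prop:model}
Let $p$ be balanced with parameter $\tau$, and let $m\ge2$ and $\ve>0$. There are a finite symmetric set $\Sigma\subset\mathbb{Q}\setminus\{0\}$ and a function $\lambda$ such that $V$ has a nondegenerate critical torus, each point of which is within $\ve$ of a translate of $p$ in $C^m$. Moreover, $\tau\xi^2\le1$ on $\Sigma$, and $\Sigma\subset\Z$ if $\tau=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The frequencies.} If $\tau>0$, let $n$ be the degree of the trigonometric polynomial $p$. If $\tau=0$, let $n$ be a large integer. Write $p_k=\hat p(k)$ and $K=\{1\le k\le n:p_k\ne0\}$. For a number $\nu$ to be chosen, let
\[
S=K\cup\{k\nu:1\le k\le n\}\cup\{k(\nu+1):1\le k\le n\}.
\]
A \emph{triad} is an unordered pair $T=(\xi,\xi')$ of elements of $S$, possibly equal, with $\xi+\xi'\in S$. The \emph{basic} triads are
\[
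(k,k\nu)\quad(k\in K),\qquad(\nu,k\nu)\ \text{ and }\ (\nu+1,k(\nu+1))\quad(1\le k<n).
\]
There are $|S|-2$ of them. To each $\xi\in S$ we attach a pair of frequencies $\{\mu,\mu+\xi\}$, and to each basic triad a triple $\{\mu,\mu+\xi,\mu+\xi+\xi'\}$. We call these $J=2|S|-2$ groups \emph{satellites}; each has its own number $\mu=\mu_j$. The set $\Sigma$ consists of $S$, the satellites, and their negatives.

We require that a sum of at most three elements of $\Sigma$ vanishes only if it vanishes identically in $\nu,\mu_1,\dots,\mu_J$. If $\tau=0$, take
\[
\nu=4n,\qquad\mu_j=4n(4n+1)(J+j).
\]
Then all frequencies are integers of size $O(n^3)$. If $\tau>0$, take a rational $\nu\in(-1,0)$ and small negative rationals $\mu_j$ outside finitely many hyperplanes. Then $\Sigma\subset[-n,n]$.

Now every triad either lies in one of the three parts of $S$, or is a basic triad $(k,k\nu)$. The only other three-term relations link two members of one satellite to their difference. Let $P=(P_\xi)_{\xi\in S}$ be the Fourier coefficients on $S$, and let $w^j$ be the vector of coefficients on the $j$th satellite. By \eqref{eq:cubic}, the cubic part of $V$ is minus the sum of
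\[
\CC(P)=\sum_{T}\gamma_T\re\bigl(P_\xi P_{\xi'}\overline{P_{\xi+\xi'}}\bigr)
\]
and of one term for each satellite. For a triple and for a pair, respectively, this term is
\begin{equation}\label{eq:sat}
\re\bigl(b_1w_0\overline{w_1}+b_2w_1\overline{w_2}+b_3w_2\overline{w_0}\bigr),\qquad\re\bigl(b_1w_0\overline{w_1}\bigr),
\end{equation}
where $b_1=\gamma_1P_\xi$, $b_2=\gamma_2P_{\xi'}$ and $b_3=\gamma_3\overline{P_{\xi+\xi'}}$. All the weights $\gamma$ are positive by Lemma~\ref{lem:balance}. For $\tau=0$ they equal $2$ or $4$, and for $\tau>0$ they are fixed numbers. Thus
\begin{equation}\label{eq:V}
V=V_0(P)+\sum_{j=1}^J(w^j)^*H_j(P)w^j,
\end{equation}
with Hermitian matrices $H_j$ whose diagonal entries are values of $\lambda$.

The function $V$ is invariant under $\T^{2+J}$, which multiplies the coefficient at the frequency $k+l\nu+\mu_j$ by $e^{i(ks+ls'+s_j)}$; on $S$ the terms $\mu_j$ and $s_j$ are absent. On the modes in $K$ this action is a translation.

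\emph{Step 2: The coefficients on $S$.} Let $p^n$ be the $n$th partial Fourier sum of $p$, and put $\epsilon_n=\|N_\tau(p^n)-N_\tau(p)\|_\infty$. If $\tau=0$, define $\rho$ by $\rho^3=\epsilon_n+e^{-n}$; it decays faster than any power of $n$. If $\tau>0$, then $\epsilon_n=0$, and we let $\rho>0$ be small. Constants $C$ below are independent of $n$ and $\rho$. Put
\[
P_k=p_k,\qquad P_{k\nu}=\rho,\qquad P_{k(\nu+1)}=\rho\,p_k/|p_k|,
\]
where $p_k/|p_k|$ means $1$ if $k\notin K$.

Let $\varphi_\xi=\arg P_\xi$ and $\Phi_T=\varphi_\xi+\varphi_{\xi'}-\varphi_{\xi+\xi'}$. The forms $\dd\Phi_T$ with $T$ basic are linearly independent. By counting dimensions, they span all combinations of the $\dd\varphi_\xi$ that vanish on the orbits of $\T^2$. So the differential of $\CC$ with respect to the arguments can be written uniquely as
\begin{equation}\label{eq:F}
\dd_\varphi\CC=\sum_{T\text{ basic}}F_T\,\dd\Phi_T .
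\end{equation}
At our point $P$ the triads $(k,k\nu)$ have $\Phi_T=0$, and contribute nothing to the left-hand side. Comparing the coefficients of $\dd\varphi_k$ and using \eqref{eq:flux}, we get
\[
|F_{(k,k\nu)}|=2\bigl|\im\bigl(\overline{p_k}\,\widehat{N_\tau(p^n)}(k)\bigr)\bigr|\le2|p_k|\epsilon_n\le2|p_k|\rho^3 .
\]
On the left-hand side of \eqref{eq:F}, the coefficient of $\dd\varphi_{k\nu}$ is $O(n\rho^3)$. Hence $F_{(\nu,k\nu)}-F_{(\nu,(k-1)\nu)}=O(n\rho^3)$ for $2\le k\le n$, where $F_{(\nu,n\nu)}$ means $0$. The same holds for $\nu+1$. So $|F_T|\le Cn^2\rho^3$ for the remaining basic triads.

We now move $P$ by an arbitrarily small amount, so that
\begin{equation}\label{eq:generic}
F_T\ne0\quad\text{and}\quad\sin\Phi_T\ne0\qquad\text{for all basic }T,
\end{equation}
while the above bounds persist with larger constants. This is possible because these functions are analytic in the moduli and arguments, and none vanishes identically. Indeed, $F_T$ is a polynomial in the moduli, in which $|P_\xi P_{\xi'}P_{\xi+\xi'}|$ has the coefficient $-\gamma_T\sin\Phi_T$.

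\emph{Step 3: The satellites.} For a pair, choose $|w_0|=|w_1|=\rho$ with $b_1w_0\overline{w_1}>0$. Its term in \eqref{eq:sat} is then stationary with respect to all arguments.

Consider the triple attached to $T$. There are three admissible arguments for a number $\zeta$ with $\arg\zeta^3=\arg(b_1b_2b_3)$, and they are $2\pi/3$ apart. We can therefore choose such a $\zeta$ with $\im\zeta=F_T$ and $|\zeta|\le2|F_T|$. The equations
\[
b_1w_0\overline{w_1}=b_2w_1\overline{w_2}=b_3w_2\overline{w_0}=\zeta
\]
then have a solution, with $|w_0|^2=|\zeta||b_2|/(|b_1||b_3|)$ and cyclically. At this solution, the differential of the term \eqref{eq:sat} with respect to all arguments is $-F_T\,\dd\Phi_T$, since the contributions of $\arg w_i$ cancel.

By \eqref{eq:F}, the whole cubic part of $V$ is now stationary with respect to all arguments. All coefficients are nonzero, so there is a unique $\lambda$ for which our point is critical. Its orbit under $\T^{2+J}$ is a critical torus.

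For $T=(k,k\nu)$ the numbers $|b_i|$ are comparable to $|p_k|,\rho,\rho$, and therefore
\[
|w_i|^2\le C|p_k|\rho^3\bigl(|p_k|\rho^{-2}+|p_k|^{-1}\bigr)\le C\rho .
\]
For the other basic triads they are all comparable to $\rho$, and $|w_i|^2\le Cn^2\rho^2$. Each point of the torus thus differs from a translate of $p^n$ by $O(n)$ modes of amplitude $O(n\rho^{1/2})$ and frequency $O(n^3)$. It is within $\ve$ of a translate of $p$ in $C^m$ if $n$ is large (for $\tau=0$) or $\rho$ is small (for $\tau>0$).

\emph{Step 4: Nondegeneracy.} At our point $H_jw^j=0$. We claim that $\ker H_j=\C w^j$. For a pair this holds since $b_1\ne0$. For a triple, a larger kernel would make $H_j$ a Hermitian matrix of rank one. Then $b_1b_2b_3$ would be real, contrary to \eqref{eq:generic}.

Let $L_j$ be the differential of $(w^j)^*H_j(P)w^j$ with respect to $P$. For the pair attached to $\xi$, it is a nonzero multiple of $\dd|P_\xi|$. For the triple attached to $T$, it is $F_T\,\dd\Phi_T$ plus a combination of the $\dd|P_\xi|$. Hence the $2|S|-2$ forms $L_j$ are linearly independent, and their common kernel is the tangent space of the $\T^2$-orbit of $P$.

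Let $(\dot P,\dot w)$ lie in the kernel of the Hessian of \eqref{eq:V}. Then
\[
H_j\dot w^j+(H_j'\dot P)w^j=0 .
\]
Multiplication by $(w^j)^*$ gives $L_j\dot P=0$ for all $j$. After subtracting a tangent vector of the torus, we may assume that $\dot P=0$. Then $\dot w^j=\alpha_jw^j$ with $\alpha_j\in\C$, and the $P$-component of the equation becomes $\sum_j2\re(\alpha_j)L_j=0$. So every $\alpha_j$ is imaginary, and $(0,\dot w)$ is tangent to the torus.
\end{proof}

\subsubsection*{Sufficiency}
A compact nondegenerate critical manifold is stable in the following sense (see, e.g., \cite{AM}). Any function whose gradient is sufficiently $C^1$-close to $\nabla V$ near the manifold has a critical point close to it. Indeed, the implicit function theorem gives a compact $C^1$ graph over the manifold on which the normal derivatives vanish, and a maximum point on this graph is critical.

Take $\Sigma$ and $\lambda$ from Proposition~\ref{prop:model}. Choose $\kappa$ with $1/\kappa$ an integer and $\Sigma\subset\kappa\Z$, and take $\kappa=1$ if $\tau=0$. Set $a=0$, so that $\omega=-g$. Choose $g>0$, and $\theta_*>\max\Sigma$ outside the exceptional set of Lemma~\ref{lem:tuning}, such that $1/c_*$ is close to $\tau$, where $c_*=\theta_*^2+g^2$. For $\tau=0$ take $\theta_*$ large. For $\tau>0$ take $g$ small and $\theta_*$ slightly larger than $\tau^{-1/2}$.

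Consider the target with $\ell_*=0$ on $\Sigma$ and $\ell_*=1$ at the other points of $\Gamma\cap(-\theta_*,\theta_*)$. It satisfies the hypothesis of Lemma~\ref{lem:LS} with $a_*=0$. Let $t>0$ be small. By Lemma~\ref{lem:tuning}, for all large $d$ there is $\theta$ such that $(\theta,d)$ is $O(t)$-close to this target and
\[
\ell(\xi)=\tfrac12c_*t\,\lambda(\xi)+O(t^2),\qquad\xi\in\Sigma .
\]
Since $\ell=O(t)$ on $\Sigma$, formula \eqref{eq:G2} gives $\Pi G_2(P)=\frac12c_*\Pi N_{1/c_*}(P)+O(t)$. By \eqref{eq:W},
\[
-\frac{2}{c_*t^2}\,(\nabla W)(tP)=\lambda(D)P-\Pi N_{1/c_*}(P)+O(t)
\]
in $C^1$ on bounded subsets of $E_\Sigma$, uniformly in $d$. The left-hand side is a gradient in $P$, and the right-hand side is as close to $\nabla V(P)$ as we wish. So $W$ has a critical point $tP$ with $P$ close to the critical torus. It gives a wave $\eta=tP+O(t^2)$, and after a translation $\|\eta/t-p\|_{C^m}<2\ve$. Normalising this wave changes $g$ by a factor $1+O(t^2)$. The proof of Theorem~\ref{thm:main} is complete. \qed

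\subsubsection*{Bifurcation from a two-dimensional kernel}
From now on the period is $2\pi$. As in \cite{EEW}, the dimension of the kernel refers to even functions.

\begin{theorem}[Bimodal bifurcation with arbitrary phases]\label{thm:bimodal}
Let $k_1<k_2$ be coprime positive integers with $(k_1,k_2)\ne(1,2)$. For every sufficiently large $d$ there is a laminar flow $\Lambda^*=(\theta^*,a^*,g^*)$ whose kernel has exactly the wave numbers $k_1$ and $k_2$, and which has the following property. For every small nonzero $z=(z_1,z_2)\in\C^2$ there is a $2\pi$-periodic wave of depth $d$ with
\[
\hat\eta(k_1)=z_1,\qquad\hat\eta(k_2)=z_2,\qquad\eta=2\re\bigl(z_1e^{ik_1x}+z_2e^{ik_2x}\bigr)+O(|z|^2)\ \text{ in }C^{2+\beta},
\]
and its parameters tend to those of $\Lambda^*$ as $z\to0$. Its surface has no axis of symmetry if $z_1^{k_2}\overline{z_2}^{\,k_1}\notin\R$. For $(k_1,k_2)=(1,2)$ no laminar flow has this property.
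\end{theorem}

\begin{proof}
The last claim follows from Theorem~\ref{thm:main}, since $\cos x+\sin2x$ violates \eqref{eq:flux} at $k=2$ for every $\tau\le1/4$. The claim on symmetry holds because $z_1^{k_2}\overline{z_2}^{\,k_1}$ is invariant under translations and real for even functions. We turn to existence. Note that $k_2\ge3$.

\emph{Step 1: The reduced function.} We shall apply Lemma~\ref{lem:LS} with $\Sigma=\{\pm k_1,\pm k_2\}$ and $v=2\re(z_1e^{ik_1x}+z_2e^{ik_2x})$. The function $W$ is invariant under translations and reflections. The invariant polynomials are generated by
\[
I_1=|z_1|^2,\qquad I_2=|z_2|^2,\qquad I_3=\re\bigl(z_1^{k_2}\overline{z_2}^{\,k_1}\bigr).
\]
By Schwarz's theorem \cite{Sch}, a smooth invariant of a compact linear group is a smooth function of such generators. Hence $W=f(I,\Lambda)$ with $f$ smooth, and $\partial_jf(0,\Lambda)=a-\ell(k_j)$ for $j=1,2$. It suffices to find, for each small $I$, parameters $\Lambda$ such that
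\begin{equation}\label{eq:three}
\partial_1f(I,\Lambda)=\partial_2f(I,\Lambda)=\partial_3f(I,\Lambda)=0 .
\end{equation}

\emph{Step 2: The resonance coefficient.} Suppose that $\ell(k_1)=\ell(k_2)=a$, and put $\RR=\frac12k_2\,\partial_3f(0,\Lambda)$. Expand $\eta=v+\tilde\eta(v)$ and $G(\eta)$ in Taylor series in $z$ and $\overline z$. Discard all monomials that do not divide $\overline{z_1}^{\,k_2-1}z_2^{k_1}$; this truncation is compatible with sums and products. By translation invariance, what remains are polynomials in $\zeta_1=\overline{z_1}e^{-ik_1x}$ and $\zeta_2=z_2e^{ik_2x}$.

The monomial $M=\zeta_1^i\zeta_2^j$ has frequency $\xi=jk_2-ik_1$, and $|\xi|\le k_1k_2$. As $k_1$ and $k_2$ are coprime, only $1$, $\zeta_1$, $\zeta_2$ and $M_*=\zeta_1^{k_2-1}\zeta_2^{k_1}$ have their frequency in $\Sigma\cup\{0\}$. Call the other monomials \emph{intermediate}. Since $\widehat{G(\eta)}(k_1)=\partial W/\partial\overline{z_1}$, we have after truncation
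\[
\eta=\zeta_1+\zeta_2+\sum_{M\text{ intermediate}}\eta_MM,\qquad G(\eta)=\RR M_* .
\]
Consequently, $q=(1-2g\eta+2G(\eta))^{1/2}$ truncates to $(1-2g\eta)^{1/2}+\RR M_*$.

Let $X^0_\xi$ and $Y^0_\xi$ be the functions of Lemma~\ref{lem:green} with $q$ replaced by $(1-2g\eta)^{1/2}$, and let $Z_\xi=X^0_\xi+aY^0_\xi-1$. These are power series in $\eta$ and $\eta'^2$ whose coefficients are polynomials in $a,g,\theta$. The series $Y^0_\xi$ begins with $\eta$, and $Z_\xi$ begins with quadratic terms. Write $[\,\cdot\,]_M$ for the coefficient of $M$, and put $e_k=1/(\ell(k)-a)$. Then \eqref{eq:green} gives
\begin{equation}\label{eq:rec}
\bigl[Y^0_\xi+e_{|\xi|}Z_\xi\bigr]_M=0\quad(M\text{ intermediate, of frequency }\xi),\qquad\RR=-[Z_{k_1}]_{M_*}.
\end{equation}
These equations determine the $\eta_M$ by induction on the degree. They express $\RR$ as a polynomial $\RR(a,g,\theta,e)$, which we now study with $e$ as an independent variable.

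\emph{Step 3: A change of sign.} Let $n=k_1+k_2$. Define $\chi=\zeta_1+\zeta_2+\sum\chi_MM$ and $\TT(e)$ by
\[
\chi_M=\tfrac12e_{|\xi|}[\chi^2]_M\quad(M\text{ intermediate}),\qquad\TT(e)=\tfrac12[\chi^2]_{M_*}.
\]
Thus $\TT$ is a sum, with positive weights, over the binary trees that build $M_*$ from $\zeta_1$ and $\zeta_2$. Each intermediate node contributes its factor $e_{|\xi|}$. In particular, $\TT$ is homogeneous of degree $n-3$, and $\TT(1,\dots,1)>0$.

The variable $e_{k_1(k_2-1)}$ belongs only to the monomials $\zeta_1^{k_2-1}$ and $\zeta_1\zeta_2^{k_1}$. Since $k_2\ge3$, both are intermediate and neither divides the other. Also, no product of two of them divides $M_*$. So this variable occurs at most once in each tree, and it does occur in some tree. Hence $\TT$ is a nonconstant affine function of it when the other variables are positive. By homogeneity, $\TT$ takes negative values arbitrarily close to $e=0$.

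Next we compute two limits of \eqref{eq:rec}. First let $g\to\infty$, and replace $\eta$ and $\zeta_i$ by $g^{-2}\chi$ and $g^{-2}\zeta_i$. Terms of degree $r$ have degree at most $r-1$ in $g$ in $Y^0_\xi$, and at most $r$ in $Z_\xi$. The quadratic part of $Z_\xi$ is $-\frac12g^2\eta^2$ to leading order. So $g^2Y^0_\xi\to\chi$ and $g^2Z_\xi\to-\frac12\chi^2$, and
\begin{equation}\label{eq:largeg}
\RR(a,g,\theta,e)=g^{2n-4}\bigl(\TT(e)+o(1)\bigr),\qquad g\to\infty .
\end{equation}
Secondly, let $e=0$ and $a\to\infty$, and scale by $a^{-1}$ in place of $g^{-2}$. As $\omega=a-g$, we find that $aY^0_\xi\to\chi-\frac12\chi^2$ and $Z_\xi\to-\frac12\chi^2$. Therefore
\begin{equation}\label{eq:largea}
\RR(a,g,\theta,0)=a^{n-1}\bigl(\TT(1,\dots,1)+o(1)\bigr),\qquad a\to\infty .
\end{equation}

Fix $\theta_*>k_1k_2$ outside the exceptional set of Lemma~\ref{lem:tuning}. By \eqref{eq:largea} there is $a_*>0$, different from all the numbers $(k^2-\theta_*^2)^{1/2}$, with $\RR(a_*,1,\theta_*,0)>0$. Choose a small $e^*$ with nonzero entries and $\TT(e^*)<0$. By continuity and \eqref{eq:largeg}, there is $g_1>1$ such that
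\begin{equation}\label{eq:signs}
\RR(a_*,1,\theta_*,e^*)>0>\RR(a_*,g_1,\theta_*,e^*).
\end{equation}

\emph{Step 4: The laminar flow.} Take the target with $\ell_*(k_1)=\ell_*(k_2)=a_*$, with $\ell_*(k)=a_*+1/e^*_k$ at the intermediate frequencies, and with $\ell_*(k)=a_*+1$ for all other $0\le k<\theta_*$. By Lemma~\ref{lem:tuning} we can choose $\theta=\theta(d)$ so that $(\theta,d)$ tends to this target as $d\to\infty$. From
\[
\partial_\theta\ell(k)=\theta\Bigl(\frac{\ell(k)(1-d\,\ell(k))}{\theta_k^2}-d\Bigr)
\]
we obtain
\begin{equation}\label{eq:trans}
d^{-1}\partial_\theta\bigl(\ell(k_1)-\ell(k_2)\bigr)\to\theta_*a_*^2\Bigl(\frac1{\theta_*^2-k_2^2}-\frac1{\theta_*^2-k_1^2}\Bigr)\ne0 .
\end{equation}
This limit persists under changes of $\theta$ of size $o(1/d)$, which alter the phases $\theta_kd$ by $o(1)$. By such a change we can therefore achieve $\ell(k_1)=\ell(k_2)$ exactly.

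Fix a large $d$. Call the resulting value $\theta^*$, and put $a^*=\ell(k_1)$. Then $\ell(k)\ne a^*$ for all other integers $k\ge0$, and Lemma~\ref{lem:LS} applies. By \eqref{eq:signs}, the polynomial $g\mapsto\partial_3f(0,\theta^*,a^*,g)$ changes sign at some $g^*\in(1,g_1)$.

By \eqref{eq:trans} and the implicit function theorem, the first two equations in \eqref{eq:three} determine $(\theta,a)$ as a continuous function of $(I,g)$ near $(0,g^*)$. This function equals $(\theta^*,a^*)$ when $I=0$. By the intermediate value theorem, the third equation then has a solution $g$ for every small $I$, and $g$ can be chosen to tend to $g^*$ as $I\to0$.
\end{proof}

\begin{rem}
In \cite{EEW} the depth is $1$ and the period is $2\pi/\kappa$. Our $2\pi$-periodic waves of depth $d$ rescale to $2\pi/d$-periodic waves of depth $1$. Since all large $d$ are allowed, we may take $d\in\kappa\Z$. So Theorem~\ref{thm:bimodal}, and Theorem~\ref{thm:main} with $\tau=0$, give asymmetric solutions of the problem in \cite{EEW} for every $\kappa>0$.
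\end{rem}

\section{Applications and examples}\label{sec:appl}

A set $K$ of positive integers is \emph{sum-free} if $i+j\notin K$ for all $i,j\in K$, including $i=j$.

\begin{corollary}[Multimodal waves with arbitrary phases]\label{cor:sumfree}
Let $K$ be a nonempty set of positive integers. Every $p$ with wave numbers in $K$ is a limit shape if and only if $K$ is sum-free. In particular, every $p$ with $p(x+\pi)=-p(x)$ is a $C^\infty$ limit of rescaled $2\pi$-periodic waves.
\end{corollary}

\begin{proof}
If $K$ is sum-free, then $\widehat{p^2}$ vanishes on $K$, so \eqref{eq:flux} holds with $\tau=0$. The odd integers form such a set. If $K$ is not sum-free, it contains either a set $\{i,2i\}$, or a set $\{i,j,i+j\}$ with $i<j\ne2i$. Take
\begin{equation}\label{eq:test}
p=\cos(ix)+\sin(2ix)\qquad\text{or}\qquad p=\cos(ix)+\cos(jx)+\sin((i+j)x),
\end{equation}
respectively. At the highest wave number, the left-hand side of \eqref{eq:flux} is a nonzero multiple of a single weight in \eqref{eq:cubic}. This weight is positive for every admissible $\tau$, so $p$ is not balanced.
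\end{proof}

\begin{example}[The parameter $\tau$ is needed]
For $0\le\tau\le1/16$ let
\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(1-3\tau,\,1-7\tau,\,1-13\tau,\,1-12\tau),
\]
and consider $p=\cos x-r_2\sin2x+r_3\cos3x+r_4\sin4x$ with $r_i>0$. The equations \eqref{eq:flux} for $k=1,\dots,4$ are
\[
\gamma_1r_2=r_3(\gamma_2r_2+\gamma_3r_4),\quad\gamma_1+2\gamma_2r_3=2\gamma_4r_2r_4,\quad\gamma_2r_2=\gamma_3r_4,\quad\gamma_4r_2^2=2\gamma_3r_3 .
\]
Their unique solution is given by $r_3=\gamma_1/(2\gamma_2)$, $r_2^2=\gamma_1\gamma_3/(\gamma_2\gamma_4)$ and $r_4=\gamma_2r_2/\gamma_3$. As $r_3$ is strictly increasing in $\tau$, each of these limit shapes is balanced for one value of $\tau$ only. None has an axis of symmetry or a sum-free set of wave numbers. For $\tau=0$ we obtain $\cos x-\sin2x+\frac12\cos3x+\sin4x$.
\end{example}

Finally, we show that the obstruction in Corollary~\ref{cor:sumfree} remains when no restriction at all is placed on the vorticity.

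\begin{proposition}[Arbitrarily strong vorticity]
Let $(\eta_j,\psi_j)$ be normalised waves with $t_j(1+g_j)\to0$ and $\eta_j/t_j\to p$ in $C^2$. Then $p$ is balanced or $\langle p'^3\rangle=0$. In particular, $p$ is not one of the functions \eqref{eq:test}.
\end{proposition}

\begin{proof}
Let $s$ be the arc length and $\vartheta$ the inclination of the surface, and let $q=(1-2g\eta)^{1/2}$ as before. The function $u=\psi_x$ solves $(\Delta+\theta^2)u=0$ and vanishes on the bed. So the vector field
\[
u_x\nabla u-\tfrac12\bigl(|\nabla u|^2-\theta^2u^2,\,0\bigr)
\]
is divergence free and tangent to the bed. On the surface, $u=-q\sin\vartheta$, and the tangential and normal derivatives of $u$ satisfy $u_s+iu_n=i\bigl((qe^{i\vartheta})_s-\omega\sin\vartheta\bigr)$. The flux through one period of the surface vanishes, that is,
\[
\int\Bigl(\im\bigl[e^{i\vartheta}\bigl((qe^{i\vartheta})_s-\omega\sin\vartheta\bigr)^2\bigr]+\theta^2q^2\sin^3\vartheta\Bigr)ds=0 .
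\]
Expand the square, use $qq_s=-g\sin\vartheta$, integrate the term containing $\omega q\vartheta_s$ by parts, and drop total derivatives. The result is the exact identity
\[
\int q^2\vartheta_s^2\sin3\vartheta\,ds=\int\Bigl((\omega^2+\theta^2q^2)\sin^3\vartheta+\frac{2g\omega}{3q}\sin\vartheta\,(1-\cos3\vartheta)+\frac{g^2}{q^2}\sin^2\vartheta\sin3\vartheta\Bigr)ds .
\]
By \eqref{eq:c} we have $c=\theta^2+\omega^2+3g\omega+3g^2$. Dividing by $t_j^3$ and by the period, we get
\[
3\langle p'p''^2\rangle-c_j\langle p'^3\rangle=o(1+c_j).
\]
If $c_j$ is unbounded, then $\langle p'^3\rangle=0$. Otherwise $\theta_j$ is bounded, so $p$ is a limit shape, and it is balanced by Theorem~\ref{thm:main}. The functions \eqref{eq:test} are not balanced and have $\langle p'^3\rangle\ne0$.
\end{proof}

\end{document}
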